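\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\newcommand{\Hilb}{\mathsf{Hilb}}
\newcommand{\SSS}{\mathsf{SSS}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Wst}{\ensuremath{\mathrm{W}^*}}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}\newcommand{\fA}{\mathfrak A}
\newcommand{\bbC}{\mathbb C}\newcommand{\bbR}{\mathbb R}
\newcommand{\bbX}{\mathbb X}\newcommand{\bbY}{\mathbb Y}
\newcommand{\bbZ}{\mathbb Z}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
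\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}

\title{Superselection theory for 2D braided quantum spin systems in exchangeable states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The article [arXiv:2609.20725] computed the braided category of superselection sectors of the 2D spin system of a unitary braided fusion category in its canonical state.
We treat an arbitrary separable braided \Wst-tensor category, without finiteness, semisimplicity or rigidity, in an arbitrary pure braid-invariant state.
We give a necessary and sufficient condition for Haag duality, and we compute the sectors, with their fusion and braiding, whenever it holds.
The categories that occur are exactly those with weak duals.
As applications, we realize every unitary braided tensor category with countably many simple objects, prove that condensing a commutative Q-system produces its local modules, and construct lattice nets whose sectors are not rigid.
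\end{abstract}

\maketitle

\section{Introduction}

In the Doplicher--Haag--Roberts approach \cite{DHR}, a charge is a representation of the observables which cannot be distinguished from the vacuum outside a localization region.
For planar lattice systems these regions are cones \cite{Naa,Oga}.
A state on the quasi-local algebra $\fA$ gives a von Neumann algebra $A_\Lambda$ for each cone $\Lambda$.
If these algebras are properly infinite and satisfy Haag duality, the sectors form a braided \Wst-tensor category $\SSS(A)$ \cite{BBC}.
Its product and braiding can be computed by Connes fusion \cite{FLPS}, as for conformal nets \cite{Gui}.

The \emph{2D braided quantum spin system} of Jones, Naaijkens and Penneys \cite{JNP} is built from a braided category $\cB$ and an object $X$.
A disk with $n$ sites carries the algebra $\End_\cB(X^{\otimes n})$, and an isometry $i\colon\one\to X$ defines the \emph{canonical state}
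\begin{equation}\label{eq:product}
\psi(f)=(i^{\otimes n})^*\,f\,i^{\otimes n}.
\end{equation}
Suppose $\cB$ is a unitary braided fusion category and $X$ is a strong tensor generator.
Then \cite{JNP} proves Haag duality in the canonical state and identifies the \Wst-category of sectors with $\Hilb(\cB)^{\rm op}$.
Faurot, Li, Penneys and Sherman \cite[Thm.~B]{FLPS} showed that this is a braided equivalence.
To our knowledge, these are the only sector computations for such systems.

In this article we let both the category and the state vary.
Call a locally normal state \emph{exchangeable} if it is invariant under all braids of the sites.
We show that every pure exchangeable state has the form \eqref{eq:product}, provided $i$ is allowed to live in a new tensor category in which $X$ keeps a half-braiding.
There is a canonical choice $\cC_\psi$ of this category.
It need not be braided, but it has a braided subcategory $\cC_\psi^\loc$ of \emph{local} objects (\S\ref{sec:exchangeable}).

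Rigidity is replaced by the following condition.
A \Wst-tensor category with generator $G$ has \emph{weak duals} if the two actions of $\End(G)$ on $\Hom(\one,G\otimes G)$ are faithful and are each other's commutants.
Throughout, tensor categories have simple unit, and we exclude the trivial case in which $L^2(\fA,\psi)$ is one-dimensional.

\begin{thmalpha}\label{thm:A}
Let $X$ be any object of a separable braided \Wst-tensor category, and let $\psi$ be any pure exchangeable state on its spin system.
\begin{enumerate}
\item The cone algebras are properly infinite. Haag duality holds for one cone if and only if it holds for all cones, if and only if $\cC_\psi$ has weak duals.
\item In that case $\SSS(A)\simeq\cC_\psi^\loc$ as braided \Wst-tensor categories.
\end{enumerate}
\end{thmalpha}

Purity is no restriction among factor states.
Indeed, Haag duality gives $\fA'\subset A_\Lambda\cap A_{\Lambda'}\subset\fA''$ on $L^2(\fA,\psi)$.
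Theorem \ref{thm:A} yields the exact range of validity of \cite[Thm.~B]{FLPS}.

\begin{thmalpha}\label{thm:B}
A braided \Wst-tensor category $\cB$ is the superselection category of some Haag dual braided spin system in a pure exchangeable state if and only if it is separable and has weak duals.
In that case $\SSS(A)\simeq\cB$ for the canonical state of any tensor generator $X\in\cB$ properly containing $\one$.
In particular, the ind-completion of every unitary braided tensor category with countably many simple objects occurs.
\end{thmalpha}

For rigid input no condition on the state is needed, and anyon condensation is realized by a change of state.

\begin{thmalpha}\label{thm:C}
Let $\cB$ be a unitary braided tensor category with countably many simple objects.
\begin{enumerate}
\item For every $X\in\cB$ and every pure exchangeable state, Haag duality holds, the cone algebras are direct sums of type $\mathrm I_\infty$ factors, and $\SSS(A)$ is the ind-completion of a unitary braided tensor category.
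\item Let $Q\in\cB$ be a connected commutative Q-system. An isometric embedding of $Q$ in a tensor generator $X\not\cong\one$ of $\Hilb(\cB)$ defines a pure exchangeable state satisfying Haag duality, with
\[
Z(A_\Lambda)\cong\ell^\infty(\Irr(\cB_Q))
\qquad\text{and}\qquad
\SSS(A)\simeq\Hilb(\cB_Q^\loc).
\]
Here $\cB_Q$ is the category of $Q$-modules and $\cB_Q^\loc$ is the braided category of local modules.
\end{enumerate}
\end{thmalpha}

The case of fusion $\cB$ and $Q=\one$ is \cite[Thm.~B]{FLPS}.
Weak duals are strictly more general than duals.
In \S\ref{sec:nonrigid} we obtain a Haag dual net with finite dimensional local algebras and an irreducible sector having no conjugate.
We also obtain sectors of type $\mathrm{II}_1$, and a canonical state for which Haag duality fails.
We do not treat non-exchangeable states, such as the Levin--Wen ground states studied in \cite{BK}, and Theorem \ref{thm:B} does not classify the superselection categories of arbitrary nets.

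Several ingredients come from earlier work.
Our sectors generalize those of \cite{JNP}, and our tensorator is modeled on that of \cite{FLPS}.
Weak limits of exchanges are a standard tool in de Finetti theory and for infinite symmetric groups \cite{Sto,Ols}; braided de Finetti theorems in other settings appear in \cite{GK,BJLW}.
Weak duals are a \Wst-version of the r-categories of \cite{BD}, and the proof of Theorem \ref{thm:C}(1) is a relative of the rigidity argument of Etingof and Penneys \cite{EP}.
Theorem \ref{thm:C}(2) agrees with the categorical description of condensation \cite{KO,Kong}.
It parallels the computation in \cite{JNP} of a different invariant, the boundary DHR bimodules of Walker--Wang models.

\section{Background}

\subsection{\Wst-tensor categories and weak duals}
Our \Wst-tensor categories are strict, have separately normal tensor product, and satisfy $\End(\one)=\bbC$.
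Thus $\cC(\one,c)$ is a Hilbert space.
``Weak'' topology means $\sigma$-weak.
We write $X^n$ for $X^{\otimes n}$.

The \emph{completion} of a category adjoins countable direct sums and subobjects.
For a unitary tensor category $\cB$ it is $\Hilb(\cB)$.
A \emph{generator} is an object $G$ such that every object embeds in $G\otimes\ell^2$, and $X$ is a \emph{tensor generator} if $\bigoplus_nX^n$ is a generator.
A category is \emph{separable} if it is complete and has a generator whose endomorphism algebra has separable predual.
Two objects which embed in each other are isomorphic, by comparison of projections.

The definition of weak duals is unchanged by amplifying either copy of $G$, so it does not depend on $G$.
Suppose $\cC$ has weak duals.
The normal functor $\cC(\one,-\otimes G)$ is then fully faithful on $G$ and sends $G$ to a faithful module.
Hence, for every generator $G$,
\begin{equation}\label{eq:Morita}
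c\mapsto\cC(\one,c\otimes G)\quad\text{is an equivalence from $\cC$ to separable normal $\End(G)$-modules.}
\end{equation}
A semisimple category has weak duals exactly when the numbers $\dim\cC(\one,a\otimes b)$, for simple $a,b$, form a permutation matrix.
This holds for $\Hilb(\cB)$ when $\cB$ is a unitary tensor category.

\subsection{Cones, sectors and Connes fusion}
We use the truncated cones of \cite[\S2.1]{NPW}, as in \cite{FLPS}, and identify a cone with the union of the closed unit squares centered at its sites.
A \emph{disk} is a closed topological disk in $\bbR^2$ with no site on its boundary.
We need the following elementary properties.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} A cone $\Lambda$ and its complement $\Lambda'$ are the two sides of a properly embedded line avoiding the sites. Each contains infinitely many sites.
\item\label{C2} A cone and a disk always lie in a common cone. Two cones containing a disk $D$ are joined by a zig-zag of cones containing $D$: shrink their complements to distant narrow cones, and move these around $D$.
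\item\label{C3} Half-planes, quadrants and complements of quadrants bounded by the lines $x=\frac12$ and $y=\frac12$ are cones.
\end{enumerate}

Let $(A_\Lambda)$ be a net of properly infinite von Neumann algebras on a separable Hilbert space $H$ satisfying \emph{Haag duality}, $A_\Lambda'=A_{\Lambda'}$.
A \emph{sector} is a separable Hilbert space $K$ with faithful normal representations $\pi_\Lambda$ of the $A_\Lambda$, which are compatible with inclusions and commute for disjoint cones.
We also admit the zero sector.

We recall the braided structure from \cite[\S3]{FLPS}.
Fix a cone $p$.
The fusion $K\boxtimes L$ is the completion of $K\otimes\Hom_{A_{p'}}(H,L)$ for
$\langle\eta\otimes g|\eta'\otimes g'\rangle=\langle\eta|\pi^K_p(g^*g')\eta'\rangle$.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} For $q\supset p$, the inclusion into the fusion over $q$ is a unitary intertwiner. There $a\in A_q$ acts by $\eta\otimes g\mapsto\eta\otimes\pi^L_q(a)g$.
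\item\label{F2} The associator is $(\eta\otimes g)\otimes h\mapsto\eta\otimes(g(-)\otimes h)$. The left and right unitors are $\xi\otimes g\mapsto g\xi$ and $\eta\otimes g\mapsto\pi_p(g)\eta$.
\item\label{F3} For disjoint cones $r,s\subset p$, the braiding sends $f\xi\otimes g$ to $g\xi\otimes f$ whenever $\xi\in H$, $f\in\Hom_{A_{r'}}(H,K)$ and $g\in\Hom_{A_{s'}}(H,L)$.
\end{enumerate}
By \cite[Thm.~A]{FLPS}, this is equivalent to the category of \cite{BBC}.
It is independent of $p,r,s$ up to reversing the braiding.
We take $p$ to be the upper half-plane in \ref{C3}, and $r,s$ its left and right quadrants.

\subsection{2D braided quantum spin systems}\label{sec:spin}
Let $\cB$ be separable with unitary braiding $\beta$, fix $X\in\cB$, and put $\fA_n=\End_\cB(X^n)$.
Order finite subsets of the plane lexicographically.
A path of $n$-point configurations gives a braid, and hence a unitary in $\fA_n$.
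A point moving to the right below another contributes $\beta_{X,X}$, and we say that the lower strand passes \emph{in front}.
We write $\beta_k$ for the elementary braid on strands $k$ and $k+1$.

For a disk $D$ with $n$ sites, put $X^D=X^n$ and $\fA(D)=\fA_n$.
Let $E\supset D$ be a disk with $k$ further sites.
Choose an isotopy of the plane which ends with $D$ to the left of these $k$ sites.
It gives braids $U_D$ and $U_E$ on the sites of $D$ and $E$.
We call
\[
u=U_E^*(U_D\otimes1)\colon X^D\otimes X^k\to X^E
\]
a \emph{separating braid}.
A full rotation of $D$ cancels between $U_E$ and $U_D$.
The standard generators of the annular braid group \cite{Chow} therefore give:
\begin{enumerate}[label=(S)]
\item\label{S} Two separating braids differ by right multiplication by a word in the braids $1_{X^D}\otimes\beta_j$ and the monodromy $\beta_{X,X^D}\beta_{X^D,X}\otimes1$.
\end{enumerate}
So $f\mapsto u(f\otimes1)u^*$ is a well-defined map $\fA(D)\to\fA(E)$.
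Composites of separating braids are separating, and $\fA:=\varinjlim\fA(D)$.
This is the net of \cite{JNP}.
For a region $Z$, let $\fA(Z)$ be generated by the $\fA(D)$ with $D\subset Z$.
Given a state $\psi$, put $H=L^2(\fA,\psi)$ and $A_\Lambda=\fA(\Lambda)''\subset B(H)$.

The construction makes sense for any infinite closed discrete set of sites.
An isotopy of the plane induces an isomorphism of spin systems which preserves separating braids.
Multiplying $\beta_{X,X}$ by a phase changes braids only by phases, so it does not change the net.

A state $\psi$ is \emph{exchangeable} if it is normal on each $\fA(D)$ and invariant under conjugation by braids.
The inclusions of two $n$-site disks in a larger disk differ by a braid.
Hence $\psi$ is given by one state on each $\fA_n$, and is unaffected by isotopies.
An exhaustion by disks, with a choice of separating braids, identifies $(\fA,\psi)$ with the half-infinite chain $\varinjlim(\fA_n,\ f\mapsto f\otimes1)$ equipped with these states.

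\section{The Tensor Category of an Exchangeable State}\label{sec:exchangeable}

In this section we regard $\fA$ as the half-infinite chain.

\subsection{A de Finetti theorem}

\begin{definition}
A \emph{realization} is a complete \Wst-tensor category $\cC$ with an object, again called $X$, together with:
\begin{itemize}
\item normal unital $*$-homomorphisms $F\colon\fA_n\to\End_\cC(X^n)$ with $F(f\otimes g)=F(f)\otimes F(g)$;
\item a unitary half-braiding $\sigma_{X,c}\colon X\otimes c\to c\otimes X$, natural and multiplicative in $c\in\cC$, with $\sigma_{X,X}=F(\beta_{X,X})$;
\item an isometry $i\colon\one\to X$ in $\cC$.
\end{itemize}
It is \emph{minimal} if $\cC$ is the completion of the smallest weakly closed tensor $*$-subcategory containing $i$ and all $F(\fA_n)$.
\end{definition}

We suppress $F$ and write $i_n=i^{\otimes n}$.
Naturality gives
\begin{equation}\label{eq:slide}
\sigma_{X,X}(1\otimes i)=i\otimes1 .
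\end{equation}
Thus $i$ slides along a strand passing behind others; nothing is assumed for a strand passing in front.
By \eqref{eq:slide} every braid fixes $i_n$, so $\psi(f)=i_n^*fi_n$ is an exchangeable state, which we say is \emph{realized} by $\cC$.

Passing to a subcategory makes any realization minimal.
Every object then embeds in a sum of powers of $X$, so the iterated half-braidings $\sigma_{X^n,c}$ intertwine the actions of $\fA_n$.

Let $\bbY=\varinjlim(X^n,\ 1\otimes i)$, with canonical isometries $J_n\colon X^n\to\bbY$.
Their ranges increase to $1$.
The algebra $\fA_n$ acts on $\bbY=X^n\otimes\bbY$, compatibly in $n$.

\begin{lemma}\label{lem:density}
In a minimal realization, $\fA$ is weakly dense in $\End_\cC(\bbY)$.
Moreover, $\cC(X^n,X^m)$ is the weak closure of the set of compressions
\begin{equation}\label{eq:compression}
(1\otimes i_{N-m}^*)\,f\,(1\otimes i_{N-n}),\qquad f\in\fA_N,\quad N\geq n,m .
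\end{equation}
\end{lemma}

\begin{proof}
Let $W$ be the weak closure of $\fA$.
For $N=n+k$, put $b_N=1_{X^n}\otimes\sigma_{X^k,X^k}\in\fA_{n+2k}$.
By \eqref{eq:slide},
\[
J_N^*b_NJ_N=1_{X^n}\otimes i_ki_k^*=J_N^*(J_nJ_n^*)J_N .
\]
Hence $b_N\to J_nJ_n^*$ weakly, and $J_nJ_n^*\in W$.

The spaces $J_m^*WJ_n$ are therefore weakly closed and form a $*$-category.
They are the closures of the sets \eqref{eq:compression}.
These sets are stable under $1_X\otimes-$.
Since $T\otimes1_X=\sigma_{X,X^m}(1_X\otimes T)\sigma_{X,X^n}^*$, the category is also stable under $-\otimes1_X$.
It contains $i$ and each $\fA_n$, so $J_m^*WJ_n=\cC(X^n,X^m)$ by minimality.
Thus $W$ contains every corner $J_n\End(X^n)J_n^*$, and these corners are dense in $\End(\bbY)$.
\end{proof}

\begin{proposition}\label{prop:deFinetti}
An exchangeable state is pure if and only if, after multiplying $\beta_{X,X}$ by a suitable phase, it has a realization.
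\end{proposition}

\begin{proof}
In a minimal realization, $\fA$ acts irreducibly on $\cC(\one,\bbY)$ by Lemma \ref{lem:density}, and the vector $J_0$ implements $\psi$.
So $\psi$ is pure and $H=\cC(\one,\bbY)$.

Conversely, let $\psi$ be pure with GNS vector $\Omega$.
The vectors $\beta_k\Omega$ and $\Omega$ give the same state, so they differ by a phase.
This phase is independent of $k$ because the $\beta_k$ are conjugate braids.
After rescaling, $\beta_k\Omega=\Omega$ for all $k$.

Let $\lambda(f)=1_X\otimes f$ be the shift on $\fA$.
Exchangeability gives $\psi\lambda=\psi$.
Let $\cS$ be the set of positive functionals $\varphi$ which are normal on each $\fA_m$ and satisfy $\varphi\lambda^n=\varphi(1)\psi$ for some $n$.
It is stable under $\varphi\mapsto\varphi\lambda$.
It is also stable under $\varphi\mapsto\varphi(a^*\,\cdot\,a)$ for $a\in\fA_m$.
Indeed, we may take $m\geq n$, and then $x\mapsto\varphi(a^*\lambda^m(x)a)=\varphi(a^*a\lambda^m(x))$ is dominated by a multiple of the pure state $\psi$.

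Let $W$ be the weak closure of $\fA$ on $\bigoplus_{\varphi\in\cS}L^2(\fA,\varphi)$.
By polarization, its predual is the closed span of $\cS$.
Consequently,
\begin{equation}\label{eq:extend}
\text{a positive map $\Phi\colon\fA\to\fA$ with $\cS\circ\Phi\subset\cS$ extends normally to $W$.}
\end{equation}
In particular, $\lambda$ extends to a normal endomorphism.

For $\varphi\in\cS$ and $a\in\fA_m$, the vector $a\Omega_\varphi$ is fixed by $\beta_k$ for all large $k$.
So $\beta_1\beta_2\cdots\beta_n$ converges strongly to an isometry $S\in W$.
This finite product conjugates $a$ to $\lambda(a)$ for $a\in\fA_n$.
Therefore
\[
Sx=\lambda(x)S\quad(x\in W),\qquad\beta_1\lambda(S)=S,\qquad S\Omega=\Omega .
\]

Consider the category with objects $X^n$, $n\geq0$, whose morphisms $X^n\to X^m$ are the $T\in W$ intertwining $\lambda^n$ with $\lambda^m$.
Its tensor product is $T\otimes T'=T\lambda^n(T')$.
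Let $\cC$ be the weakly closed tensor $*$-subcategory generated by the $\fA_n$ and $i:=S$.
Put $\sigma_{X,X^n}=\beta_n\cdots\beta_1$.
The naturality relation
\[
\sigma_{X,X^m}\lambda(T)=T\sigma_{X,X^n}
\]
holds for the generators, and is preserved by the operations generating $\cC$.
So $\sigma$ is a half-braiding.

For $z\in\End_\cC(\one)$ this relation reads $\lambda(z)=z$.
Hence $\varphi(z)=\varphi(1)\psi(z)$ for all $\varphi\in\cS$, and $z$ is the scalar $\psi(z)$.
Finally, $i_n^*fi_n=\psi(S^{*n}fS^n)=\psi(f)$.
The completion of $\cC$ is thus a minimal realization of $\psi$.
\end{proof}

\subsection{The category $\cC_\psi$}
In a minimal realization, call $T\colon X^n\to X^m$ \emph{null} if $(T\otimes1)\xi=0$ for all $k$ and all $\xi\in\cC(\one,X^n\otimes X^k)$.
The null morphisms form a weakly closed $*$-ideal.
It is stable under $-\otimes1_X$, and hence under $1_X\otimes-$ by the half-braiding.
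It contains no nonzero morphism out of $\one$.
So the quotient is again a minimal realization of the same state.

\begin{definition}
We write $\cC_\psi$ for the completion of this quotient.
\end{definition}

The map $T\mapsto T\otimes1_\bbY$ represents the quotient faithfully on $H=\cC(\one,\bbY)$.
Here $\fA_n$ acts by the GNS representation, and $1_{X^k}\otimes i$ acts by $\lim_N\beta_{k+1}\cdots\beta_N$.
Thus $\cC_\psi$ is separable and depends only on $\psi$.
From now until \S\ref{sec:applications}, we write $\cC=\cC_\psi$ and $G=\bigoplus_nX^n\otimes\ell^2$.
Every object embeds in $G$.

\begin{lemma}\label{lem:absorb}
\begin{enumerate}
\item If $T\colon c\to d$ is nonzero, then for some $k$ the operator $T\otimes1$ is nonzero on $\cC(\one,c\otimes X^k)$, and $1\otimes T$ is nonzero on $\cC(\one,X^k\otimes c)$.
\item We have $\bbY\cong G$, and $c\otimes G\cong G$ for every $c\neq0$.
\end{enumerate}
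\end{lemma}

\begin{proof}
The first claim in (1) is the absence of null morphisms, applied to a nonzero matrix entry of $T$.
The second follows by conjugating with $\sigma_{X^k,-}$.

For (2), write $X=\one\oplus Y$ using $i$.
We have $Y\neq0$ because $\dim H>1$.
The object $\bbY$ is the sum of the $Y^{|S|}$ over finite sets $S$ of positive integers.
It therefore contains each $Y^l$, $l\geq1$, infinitely often.
By (1), one of these powers contains $\one$.
So $G$ embeds in $\bbY$, and $\bbY\cong G$.
If $c\neq0$, then $\one$ embeds in some $c\otimes X^k$.
So $G$ embeds in $c\otimes X^k\otimes G$, and hence in $c\otimes G$.
\end{proof}

\subsection{Local objects}
For $c\in\cC$, define the contraction
\[
\theta_c=(1_c\otimes i^*)\,\sigma_{X,c}\,(i\otimes1_c)\in\End(c).
\]
It is natural in $c$, and in particular central.
For $\xi\colon\one\to c\otimes d$, naturality of $\sigma$ gives
$(\sigma_{X,c}\otimes1)(1_X\otimes\xi)=(1\otimes\sigma_{X,d}^*)(\xi\otimes1_X)$.
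Compressing the $X$-strand by $i$ gives $(\theta_c\otimes1)\xi=(1\otimes\theta_d^*)\xi$.
Taking adjoints,
\begin{equation}\label{eq:theta}
\theta_c^*\otimes1=1\otimes\theta_d\qquad\text{as operators on }\cC(\one,c\otimes d).
\end{equation}

\begin{definition}
An object $c$ is \emph{local} if $\theta_c$ is unitary.
Equivalently, $\sigma_{X,c}(i\otimes1_c)=\theta_c\otimes i$.
The local objects form a full subcategory $\cC^\loc$.
\end{definition}

\begin{lemma}\label{lem:local}
The category $\cC^\loc$ is a separable \Wst-tensor category, and it has weak duals if $\cC$ does.
For $a\in\cC$ and $c\in\cC^\loc$ there are unitaries $\tau_{a,c}\colon a\otimes c\to c\otimes a$, natural and multiplicative in both variables, with
\[
\tau_{X^n,c}=((\theta_c^*)^n\otimes1)\,\sigma_{X^n,c}.
\]
In particular, $\tau$ is a braiding on $\cC^\loc$.
\end{lemma}

\begin{proof}
Local objects are closed under sums, subobjects and tensor products, with $\theta_{c\otimes d}=\theta_c\otimes\theta_d$.
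Let $z$ be the central projection on which $\theta_G^*\theta_G=1$.
By naturality of $\theta$, its range is a generator of $\cC^\loc$.
By \eqref{eq:theta}, $z\otimes1=1\otimes z$ on $\cC(\one,G\otimes G)$.
Cutting down by this projection proves the claim about weak duals.

The displayed unitaries are multiplicative in both variables and natural in $c$.
They are natural with respect to $\fA_n$, and also with respect to $i$, since $\tau_{X,c}(i\otimes1)=1\otimes i$.
By minimality they are natural for all morphisms $X^n\to X^m$, so they extend to the completion.
\end{proof}

\section{Computation of the Superselection Category}

In this section we prove Theorem \ref{thm:A}.
We first move the lattice to a position in which every braid we need is explicit.

\subsection{Charts and Haag duality}
The \emph{model configuration} has three sites of each \emph{level} $n\geq1$:
\[
(-n-1,\,n),\qquad(1-\tfrac1n,\,n),\qquad(n+1,\,n).
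\]
Let $Z_2=[-1,1]\times[0,\infty)$.
The negative vertical axis cuts the rest of the plane in two.
Let $Z_1$ and $Z_3$ be the closures of the left and right parts, and put $Z_{jk}=Z_j\cup Z_k$.
The rectangles
\[
D_n=[-n-\tfrac32,\,n+\tfrac32]\times[-n,\,n+\tfrac12]
\]
exhaust the plane, and $D_n$ contains the sites of level at most $n$.
The strands of $X^{D_n}$ are, in order, levels $n,\dots,1$ of $Z_1$, levels $1,\dots,n$ of $Z_2$, and levels $1,\dots,n$ of $Z_3$.

A \emph{chart} is an isotopy of the plane carrying $\bbZ^2$ onto the model configuration.
Charts are supplied by three standard facts.
The first is the Schoenflies theorem.
The second is that any two infinite closed discrete subsets of the interior of a closed half-plane are related by a homeomorphism fixing the boundary.
The third is that orientation-preserving homeomorphisms of the plane are isotopic to the identity.
By \ref{C1}, every cone becomes $Z_3$ in some chart.
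There is also a \emph{standard chart} in which $(r,s,p')$ becomes $(Z_1,Z_2,Z_3)$.
In the standard chart all $Z_j$ and $Z_{jk}$ are cones, by \ref{C3}.

Within a chart we use the disks $D_n\cap Z$, where $Z$ is $Z_j$, $Z_{jk}$, $Z_{12}\cup D_m$ or $\bbR^2$.
No site outside such a disk lies vertically below a point of it.
Translating the disk down and then left therefore gives a separating braid, which we call the \emph{front braid}.
In it, the strands of the disk pass in front of all others, and both groups keep their order.
If the strands of the disk are consecutive, the resulting inclusion is $f\mapsto1\otimes f\otimes1$.
By \eqref{eq:slide}, for a front braid $u$, the isometry $u(1\otimes i_k)$ simply inserts $i$ at the new sites.

Let $\bbX_j=\varinjlim X^{D_n\cap Z_j}$ along these insertions.
Put $\bbX_{12}=\bbX_1\otimes\bbX_2$, $\bbX_{23}=\bbX_2\otimes\bbX_3$, and
\[
\bbX=\bbX_1\otimes\bbX_2\otimes\bbX_3=\varinjlim X^{D_n},
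\]
with canonical isometries $I_n\colon X^{D_n}\to\bbX$.
Note that $\bbX_1=\bbX_1\otimes X^m$ and $\bbX_3=X^m\otimes\bbX_3$ canonically.

Conjugating by products of front braids turns each of these inductive systems into a subsequence of the half-infinite chain.
By Lemmas \ref{lem:density} and \ref{lem:absorb}, all the limits are isomorphic to $G$, and we have weakly dense images
\begin{equation}\label{eq:dense}
\begin{gathered}
\fA\to M:=\End(\bbX),\qquad
\fA(Z_{12}\cup D_m)\to N_m:=\End(\bbX_{12}\otimes X^m),\\
\fA(Z_\alpha)\to\End(\bbX_\alpha)\qquad(\alpha=1,2,3,12,23).
\end{gathered}
\end{equation}
Each of these algebras acts on $\bbX$ through the corresponding tensor factors, and $H=\cC(\one,\bbX)$.
All except $M$ act faithfully on $H$, by Lemma \ref{lem:absorb}(1), and we identify them with their images.

\begin{proof}[Proof of Theorem \ref{thm:A}(1)]
Given $\Lambda$, choose a chart in which it is $Z_3$.
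By \eqref{eq:dense}, $A_{\Lambda'}$ and $A_\Lambda$ are the two faithful actions of $\End(G)$ on
\[
H=\cC(\one,\bbX_{12}\otimes\bbX_3)\cong\cC(\one,G\otimes G).
\]
They are properly infinite.
They are each other's commutants exactly when $\cC$ has weak duals.
\end{proof}

\subsection{Classification of sectors}
Assume from now on that $\cC$ has weak duals.
By \ref{C2}, a sector defines a representation $\pi$ of $\fA$.
Each $\pi_\Lambda$ is the unique normal extension of $\pi|_{\fA(\Lambda)}$.
Morphisms of sectors are exactly the $\fA$-intertwiners.

Fix a chart and put
\[
K_c=\cC(\one,c\otimes\bbX),\qquad c\in\cC .
\]
By \eqref{eq:Morita} and \eqref{eq:dense}, $c\mapsto K_c$ is an equivalence onto the separable representations of $\fA$ which extend normally to $M$.
We call such representations \emph{normal in the chart}.
By the GNS construction, a representation is normal in the chart as soon as there is a total set of vectors $\xi$ whose functionals $\omega_\xi$ extend normally to $M$.

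\begin{proposition}\label{prop:local-sector}
If $c$ is local, then $K_c$ is a sector.
\end{proposition}

\begin{proof}
We first show that $K_c$ is normal in every chart.
Let $D=D_m$ in the given chart, and let $\xi\in\cC(\one,c\otimes X^D)$.
Such vectors are dense in $K_c$.
For a disk $E\supset D$ and a separating braid $u$, put
\[
\xi_u=(1_c\otimes u)(\xi\otimes i_k)\in\cC(\one,c\otimes X^E).
\]
We claim that the functional $\omega_{\xi_u}$ on $\fA(E)$ does not depend on $u$.

Braids on the last $k$ strands fix $i_k$.
By \eqref{eq:slide}, the monodromy in \ref{S} sends $\xi\otimes i$ to
\begin{equation}\label{eq:eta}
\eta=\bigl(1_c\otimes\sigma_{X,X^D}(i\otimes1)\bigr)\xi .
\end{equation}
We have $\|\eta\|=\|\xi\|$, and $(1\otimes i^*)\eta=(\theta_c^*\otimes1)\xi$ by \eqref{eq:theta}.
Since $\theta_c$ is unitary, $\eta=((\theta_c^*\otimes1)\xi)\otimes i$.
By \ref{S}, changing $u$ therefore multiplies $\xi_u$ by a power of $\theta_c\otimes1$.
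This unitary commutes with $\fA(E)$, which proves the claim.

Now take a second chart, and let $E\supset D$ be one of its rectangles.
By the claim and composition of separating braids, $\omega_\xi$ agrees on all of $\fA$ with the functional of $\xi_u$ in the space $K_c$ of the second chart.
So $K_c$ is normal in that chart.

Suppose $c\neq0$, and let $\Lambda$ be a cone.
In a chart where $\Lambda=Z_3$, our representation is $\cC(\one,d\otimes\bbX_{12}\otimes\bbX_3)$ for some $d\neq0$.
Since $d\otimes\bbX_{12}\cong\bbX_{12}$, its restriction to $\fA(\Lambda)$ is equivalent to $H$.
It thus extends faithfully and normally to $A_\Lambda$.
Isotony and locality follow by density.
\end{proof}

From here on we use the standard chart.

\begin{proposition}\label{prop:sector-local}
Every sector $(K,\pi)$ is isomorphic to $K_c$ for a local object $c$.
\end{proposition}

\begin{proof}
\underline{Step 1: a dense set of vectors fixed by distant braids.}
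Let $P^j_m\in A_{Z_j}=\End(\bbX_j)$ be the range projection of $X^{D_m\cap Z_j}\to\bbX_j$.
The three projections $\pi_{Z_j}(P^j_m)$ commute by locality, and they increase to $1$ by normality.
So the vectors fixed by all three, for some $m$, are dense.
Fix such a vector $\xi$ and its $m$.
Call a site \emph{deep} if its level exceeds $m$.

For $n>m$, let $u_n\colon X^{D_m}\otimes X^{3(n-m)}\to X^{D_n}$ be the front braid.
Let $\cG_n\subset\fA(D_n)$ be the group generated by the unitaries $u_n(1\otimes\beta_k)u_n^*$.
Each generator $t$ exchanges two consecutive deep strands, passing behind any strands between them.
As $Z_2$ contains a deep site of $D_n$, the generator $t$ lies in $\fA(Z_{12})$ or in $\fA(Z_{23})$.
By \eqref{eq:slide}, in these two cases we have
\[
tP^1_mP^2_m=P^1_mP^2_m\ \text{ in }A_{Z_{12}},
\qquad\text{respectively}\qquad
tP^2_mP^3_m=P^2_mP^3_m\ \text{ in }A_{Z_{23}}.
\]
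Hence $\cG_n$ fixes $\xi$.
Likewise $bI_m=I_m$ for all $b\in\cG_n$.

\underline{Step 2: $\pi$ is normal in the chart.}
By \ref{C2}, some cone $q$ contains $Z_{12}\cup D_m$.
Then $N_m\subset A_q$, so $\omega_\xi$ is normal on $N_m$.
It is supported on $P^1_mP^2_m$, which is the range of $X^{D_m}\to\bbX_{12}\otimes X^m$.
Thus there is a normal positive functional $\varphi$ on $\End_\cC(X^{D_m})$ with
\begin{equation}\label{eq:normal}
\omega_\xi(a)=\varphi(I_m^*aI_m)\qquad\text{for }a\in\fA(Z_{12}\cup D_m).
\end{equation}
Both sides are defined on all of $\fA$, and by Step 1 both are invariant under conjugation by each $\cG_n$.

Given $l>m$, choose $n\geq l$ with $3(l-m)\leq2(n-m)$.
The composite of the front braids for $D_m\subset D_l\subset D_n$ has the form $u_n(1\otimes b)$ for a braid $b$, because the strands of $D_m$ stay in front.
So an element of $\cG_n$ conjugates $\fA(D_l)$ into
\[
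u_n\bigl(\fA_{3m+2(n-m)}\otimes1\bigr)u_n^* .
\]
The braid $u_n$ does not involve the last $n-m$ strands.
Hence this is the algebra of the first $2n+m$ strands, which lies in $\fA(Z_{12}\cup D_m)$.
Therefore \eqref{eq:normal} holds on every $\fA(D_l)$, and so on $\fA$.
Its right side is normal on $M$.
We conclude that $K\cong K_c$ for some $c\in\cC$.

\underline{Step 3: $c$ is local.}
Write $X^{D_n}=X\otimes P\otimes X$, and put
\[
t_n=(\sigma_{X,P}^*\otimes1)(1_P\otimes\sigma_{X,X})(\sigma_{X,P}\otimes1).
\]
This braid exchanges the two outermost strands in front of all others, so $t_n\in\fA(Z_{13})$.

Let $d$ be any object, let $\zeta\in\cC(\one,d\otimes X^{D_m})\subset K_d$, and let $n>m$.
Define $\eta$ from $\zeta$ as in \eqref{eq:eta}.
By naturality of $\sigma_{X,-}$ we may discard the other inserted copies of $i$.
Then \eqref{eq:slide} and \eqref{eq:theta} give
\[
\langle\zeta|t_n\zeta\rangle
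=\langle\eta\otimes i\,|\,(1\otimes\sigma_{X,X})(\eta\otimes i)\rangle
=\|(1\otimes i^*)\eta\|^2
=\|(\theta_d^*\otimes1)\zeta\|^2 .
\]
Taking $d=\one$ shows that $t_n\to1$ strongly on $H$.
Since $\pi$ is normal on the cone algebra $A_{Z_{13}}$, also $t_n\to1$ strongly on $K_c$.
Taking $d=c$ now gives $\theta_c\theta_c^*\otimes1=1$ on $K_c$.
By Lemma \ref{lem:absorb}(1), $\theta_c\theta_c^*=1$.
As $\theta_c$ is central, it is unitary.
\end{proof}

Thus $c\mapsto K_c$ is an equivalence of \Wst-categories $\cC^\loc\to\SSS(A)$.

\subsection{Fusion and braiding}
Recall that $p=Z_{12}$, $r=Z_1$ and $s=Z_2$.
By \eqref{eq:Morita} for the generator $\bbX_3$,
\[
\Hom_{A_{p'}}(H,K_d)=\cC(\bbX_{12},\,d\otimes\bbX_{12}).
\]
For nonzero local $c$ and $d$, define
\[
\mu_{c,d}\colon K_c\boxtimes K_d\to K_{c\otimes d},
\qquad
\eta\otimes g\mapsto(1_c\otimes g\otimes1_{\bbX_3})\eta .
\]

\begin{proposition}\label{prop:tensorator}
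The maps $\mu_{c,d}$ are unitary intertwiners, and they make $c\mapsto K_c$ a tensor functor.
\end{proposition}

\begin{proof}
An element $x\in A_p=\End(\bbX_{12})$ acts on $K_c$ as $1_c\otimes x\otimes1$.
So $\mu$ is isometric by the definition of the fusion inner product.
It is onto because $g$ can be chosen unitary, by Lemma \ref{lem:absorb}(2).

Let $a\in\fA(D_m)\subset N_m$, and choose a cone $q\supset p\cup D_m$.
For $g,g'\in\Hom_{A_{p'}}(H,K_d)$, the operator $g'^*\pi_q^{K_d}(a)g$ on $H$ is the element
\[
T=(g'^*\otimes1_{X^m})(1_d\otimes a)(g\otimes1_{X^m})\in N_m\subset A_q .
\]
By normality and \eqref{eq:dense}, $\pi_q^{K_c}(T)=1_c\otimes T\otimes1$.
Hence \ref{F1} gives
\[
\langle\eta'\otimes g'\,|\,a\cdot(\eta\otimes g)\rangle
=\langle\eta'|(1_c\otimes T\otimes1)\eta\rangle
=\langle\mu(\eta'\otimes g')\,|\,a\,\mu(\eta\otimes g)\rangle .
\]
So $\mu$ intertwines $\fA$.

Naturality is immediate.
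By \ref{F2}, both sides of the associativity axiom send $(\eta\otimes g)\otimes h$ to
\[
(1_c\otimes1_d\otimes h\otimes1)(1_c\otimes g\otimes1)\eta .
\]
The maps $\mu_{\one,d}$ and $\mu_{c,\one}$ are the unitors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(2)]
It remains to compare the braidings.
Choose unitaries $f_0\colon\bbX_1\to c\otimes\bbX_1$ and $g_0\colon\bbX_2\to d\otimes\bbX_2$, and put
\[
f=f_0\otimes1_{\bbX_2},\qquad
g=(\tau_{\bbX_1,d}\otimes1_{\bbX_2})(1_{\bbX_1}\otimes g_0).
\]
Clearly $f$ intertwines $A_{r'}=\End(\bbX_{23})$.
We check that $g$ intertwines $A_{s'}$, where $s'=Z_{13}$.

An element $a\in\fA(D_n\cap Z_{13})=\fA_{2n}$ acts on the middle three factors of
$\bbX=\bbX_1\otimes X^n\otimes\bbX_2\otimes X^n\otimes\bbX_3$ as
\[
(\sigma_{X^n,\bbX_2}^*\otimes1)(1_{\bbX_2}\otimes a)(\sigma_{X^n,\bbX_2}\otimes1).
\]
By Lemma \ref{lem:local}, $g$ is $g_1=(\sigma_{X^n,d}\otimes1)(1_{X^n}\otimes g_0)$ followed by a morphism involving only $d$ and the leftmost factor $\bbX_1$.
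The latter morphism commutes with $a$.
Naturality of $\sigma$ gives
\[
(1_d\otimes\sigma_{X^n,\bbX_2})\,g_1=(g_0\otimes1_{X^n})\,\sigma_{X^n,\bbX_2},
\]
so $g_1$ intertwines $a$ as well.

By \ref{F3}, the braiding therefore sends $f\xi\otimes g$ to $g\xi\otimes f$.
Since $f$ and $g$ are unitary, every vector of $K_c\boxtimes K_d$ has the form $f\xi\otimes g$.
Naturality and multiplicativity of $\tau$ give
\[
(1_d\otimes f)g=(\tau_{c\otimes\bbX_1,d}\otimes1)(f_0\otimes g_0)=(\tau_{c,d}\otimes1)(1_c\otimes g)f .
\]
Thus $\mu_{d,c}(g\xi\otimes f)=(\tau_{c,d}\otimes1)\,\mu_{c,d}(f\xi\otimes g)$, and the equivalence is braided.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{The categories that occur}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Necessity follows from Theorem \ref{thm:A} and Lemma \ref{lem:local}.

Conversely, let $\cB$ be separable with weak duals.
Let $X$ be a tensor generator with a non-unitary isometry $i\colon\one\to X$; for instance, take the sum of $\one$ and a generator.
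Then $\cB$ itself realizes the canonical state.
Every morphism $X^n\to X^m$ is a compression \eqref{eq:compression}, so this realization is minimal.
Weak duals exclude nonzero null morphisms.
Hence $\cC_\psi=\cB$, and $\dim H>1$ because $i$ is not unitary.
Naturality of $\beta$ in its first variable gives $\theta_c=1$ for all $c$.
So every object is local and $\tau=\beta$.
Now apply Theorem \ref{thm:A}.
\end{proof}

\begin{remark}
For a dualizable object $x$, Frobenius reciprocity identifies $K_{\overline x}$ with $\varinjlim\cB(x,X^D)$, the sector used in \cite{JNP,FLPS}.
This accounts for the opposite category in their statements.
\end{remark}

\subsection{Rigid categories and condensation}

\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
Let $\cC\subset W$ be the realization built in Proposition \ref{prop:deFinetti}, before the quotient by null morphisms.
We show that it is semisimple and that its non-null simple objects are dualizable.

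\underline{Step 1: semisimplicity.}
Let $\phi\colon\fA_{n+1}\to\fA_n$ be the normalized partial trace over the first strand.
It defines a unital positive map of $\fA$ satisfying
\[
\phi(\lambda(x)y\lambda(z))=x\phi(y)z,
\qquad
y\leq d_X^2\,\lambda\phi(y)\quad(y\geq0),
\]
where $d_X$ is the dimension of $X$ \cite[Lem.~2.7]{LR}.
Since $\phi\lambda=\mathrm{id}$, we have $\cS\circ\phi\subset\cS$.
By \eqref{eq:extend}, $\phi$ extends normally to $W$, with the same properties.

The first property shows that $\phi$ sends compressions \eqref{eq:compression} to compressions.
So it maps $\cC(X^{n+1},X^{m+1})$ to $\cC(X^n,X^m)$.
Thus $\phi^n$ is a state on $\End_\cC(X^n)$ taking a value at least $d_X^{-2n}$ on every nonzero projection.
This algebra is therefore finite dimensional.

\underline{Step 2: a nonzero zig-zag.}
Let $a\subset X^n$ be simple and not null.
There are a power $P=X^m$, a simple $b\subset P$, and an isometry $\xi\colon\one\to a\otimes b\subset X^n\otimes P$.
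The operator $\phi^n(\xi\xi^*)$ is nonzero and supported on $b$, so it equals $t\,1_b$ with $t>0$.

On $X^n\otimes P^N$, define projections
\[
e_j=v_j^*(\xi\xi^*\otimes1)v_j,\qquad v_j=1_{X^n}\otimes\sigma_{P^{j-1},P}\otimes1\qquad(1\leq j\leq N).
\]
Thus $e_j$ pairs $a$ with the $j$-th copy of $P$, behind the earlier copies.
By naturality, $\phi^n(e_j)=tq_j$, where $q_j$ projects the $j$-th copy of $P$ onto $b$.

For $j<k$, the pair $(e_j,e_k)$ is unitarily conjugate to $(e_1,e_2)$.
Indeed, $v_j$ takes $e_j$ to $e_1$.
It commutes with $e_k$, being a braid on the strands in front of the $k$-th copy.
Moving the $k$-th copy to second place, behind the others, then fixes $e_1$ and takes $e_k$ to $e_2$.

If $e_1e_2=0$, it follows that $\sum_je_j\leq1$, and hence $t\sum_jq_j\leq1$.
But $\prod_jq_j=1_{b^N}$ is nonzero, since nested copies of $\xi$ embed $\one$ in $a^N\otimes b^N$.
So $tN\leq1$ for every $N$, which is impossible.
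Thus $e_1e_2\neq0$.
By naturality of $\sigma_{P,-}$, this means that
\[
(\xi^*\otimes1)(1\otimes\sigma_{P,P}^*)(\xi\otimes1_P)
=(\xi^*\sigma_{P,a}\otimes1_b)(1_P\otimes\xi)\colon P\to b
\]
is nonzero.

\underline{Step 3: duals.}
Composing this morphism with a right inverse $b\to P$ gives $\varepsilon\colon b\otimes a\to\one$ with $(\varepsilon\otimes1_b)(1_b\otimes\xi)=1_b$.
The other zig-zag $w=(1_a\otimes\varepsilon)(\xi\otimes1_a)$ is a scalar satisfying $(w\otimes1)\xi=\xi$, so $w=1$.
Thus $a$ is dualizable.

Consequently $\cC_\psi$ is the completion of a unitary tensor category, and it has weak duals.
Its cone algebras are $\End(G)$, a direct sum of type $\mathrm I_\infty$ factors indexed by the simple objects.
By \eqref{eq:theta}, the dual of a local simple object is local.
Theorem \ref{thm:A} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
Let $m$ and $\iota$ be the multiplication and unit of $Q$, and let $j\colon Q\to X$ be the given isometry.
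Make a right module $(c,\rho_c)$ into a bimodule using the left action $\rho_c\beta_{c,Q}^{-1}$.
Then $\cB_Q$ is a unitary tensor category under $\otimes_Q$, with simple unit $Q$.
The free module functor $F=-\otimes Q$ is a tensor functor, and $\beta_{X,c}$ is a half-braiding for $F(X)$; see \cite{KO}.
Let $i\colon Q\to X\otimes Q$ be the isometry proportional to $(j\otimes1)m^*$.
These data make $\Hilb(\cB_Q)$ a realization.
By Proposition \ref{prop:deFinetti}, its state $\psi$ is pure.

Every module endomorphism of $X^n\otimes Q$ has the form $(1\otimes m)(h\otimes1)$ for some $h\colon X^n\to X^n\otimes Q$.
Up to a nonzero scalar, this equals $(1\otimes i^*)F(f)(1\otimes i)$ with
\[
f=(1\otimes j)\,h\,(1\otimes\iota^*j^*)\in\fA_{n+1}.
\]
Every module is a summand of a free one, so the realization is minimal.
By rigidity it has no nonzero null morphisms.
Hence $\cC_\psi=\Hilb(\cB_Q)$, and $\dim H>1$ since $F(X)\not\cong Q$.
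This gives Haag duality and the center of $A_\Lambda$.

A module $c$ is local in our sense exactly when $(1\otimes i^*)\sigma_{X,c}=\theta\,(i^*\otimes1)$ for a unitary $\theta$.
In terms of the module structure, this says
\[
\rho_c\,\beta_{Q,c}\,\beta_{c,Q}=\theta\,\rho_c .
\]
Composing with the unit $\iota$ forces $\theta=1$, which is the usual definition of a local module.
On free modules $\tau_{-,c}$ is given by $\beta$, so by naturality $\tau$ is the usual braiding of $\cB_Q^\loc$.
Now apply Theorem \ref{thm:A}.
\end{proof}

\subsection{Non-rigid examples}\label{sec:nonrigid}
We use the Brauer category at infinite loop value, with strands labeled by a group.
For the trivial group this is a familiar degeneration; compare \cite{Ols,EP}.

\begin{construction}
Let $\Gamma$ be a countable group.
Let $\mathsf P_n$ be the set of equivariant involutions of $\Gamma\times\{1,\dots,n\}$ preserving no orbit.
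These are perfect matchings of the $n$ orbits with a label in $\Gamma$ on each pair.

A morphism $V^n\to V^m$ will be a bounded family of operators $T_k\colon\ell^2\mathsf P_{n+k}\to\ell^2\mathsf P_{m+k}$, $k\geq0$.
We take the weakly closed $*$-category generated by two kinds of families.
The first is the action of $\Gamma\wr S_n$ on the first $n$ orbits.
The second consists of the isometries inserting a labeled pair among those orbits.
Tensor products act on adjacent groups of orbits, and permutations give a symmetry.
Let $\cO_\Gamma$ be the completion.
\end{construction}

By induction, a nonzero word in the generators has a normal form.
It deletes a prescribed partial matching, giving zero if this is absent.
It then applies an equivariant bijection to the remaining orbits and inserts another prescribed partial matching.
It follows that
\[
\End(\one)=\bbC,\qquad\End(V)=L(\Gamma),\qquad\cO_\Gamma(\one,V^n)=\ell^2\mathsf P_n .
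\]
Moreover $T\otimes1_{V^k}$ acts on $\ell^2\mathsf P_{n+k}$ as $T_k$.

\begin{proposition}
The category $\cO_\Gamma$ has weak duals.
\end{proposition}

\begin{proof}
Take $G=\bigoplus_nV^n$.
Both actions on $\cO_\Gamma(\one,G\otimes G)$ are faithful by construction.
Let $\mathsf M_k$ be the set of labeled partial matchings, on any number of orbits, which leave exactly $k$ orbits unmatched.
Sorting matchings by the pairs joining the two factors gives
\[
\cO_\Gamma(\one,G\otimes G)=\bigoplus_k\ell^2\mathsf M_k\otimes\ell^2(\Gamma\wr S_k)\otimes\ell^2\mathsf M_k .
\]
The left algebra contains the projection testing for any given labeled pair on the left.
So it contains the projection onto any given element of the left copy of $\mathsf M_k$.
Cutting words in normal form by these projections shows that it contains
\[
\bigoplus_kB(\ell^2\mathsf M_k)\,\overline\otimes\,L(\Gamma\wr S_k)\otimes1 .
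\]
Symmetrically, the right algebra contains the commutant of this algebra.
Since the two actions commute, they are each other's commutants.
\end{proof}

By Theorem \ref{thm:B}, the canonical state for $X=\one\oplus V$ satisfies Haag duality and has $\SSS(A)\simeq\cO_\Gamma$.
We record two cases and a variant.
\begin{itemize}
\item Let $\Gamma$ be trivial.
Then the local algebras are finite dimensional and $\SSS(A)$ is semisimple.
The object $V$ is simple and pairs only with $V$, through a single cup.
Its zig-zag vanishes, because one point cannot be matched with two others.
So $K_V$ is an irreducible sector with no conjugate.
\item Let $\Gamma$ be a nonabelian free group.
Then $\End(K_V)=L(\Gamma)$ is a $\mathrm{II}_1$ factor, and $K_V$ has no irreducible subsector.
\item Let $\Gamma$ be trivial, but give each pair one of two colors, with one insertion isometry for each color.
Again there are no nonzero null morphisms, so this category is $\cC_\psi$ for its canonical state.
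Now $\End(V)=\bbC$, while $\Hom(\one,V\otimes V)$ is two-dimensional.
The category does not have weak duals, and by Theorem \ref{thm:A} Haag duality fails for every cone.
\end{itemize}

\end{document}
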